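\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathfrak f}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title[A group having no faithful irreducible representation]{A torsion-free group having no faithful irreducible representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable torsion-free group that has no faithful irreducible representation over any field. Thus Gasch\"utz's criterion, which is known to extend to unitary representations of all countable groups, does not extend to their linear representations, however large the field.
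\end{abstract}

\maketitle

\section{Introduction}

Burnside's problem asks which groups admit a faithful irreducible linear representation. Irreducibility is meant in the algebraic sense, and the dimension may be infinite.

The socle $\Soc(G)$ of a group $G$ is the product of its minimal normal subgroups. It is called essential if it meets all non-trivial normal subgroups non-trivially. By a theorem of Gasch\"utz \cite{G}, a finite group has a faithful irreducible complex representation exactly when the abelian part of its socle is generated by one conjugacy class. Szechtman \cite{Sz} took up the problem for arbitrary groups and fields, and obtained sufficient conditions under the assumption that the socle is essential. For unitary representations of countable groups no such assumption is needed, as shown by Bekka and de la Harpe \cite{BH}.

In characteristic zero, the only obstruction in these results comes from torsion abelian normal subgroups. One would therefore expect a countable torsion-free group to have a faithful irreducible representation over $\C$, or at least over some field. We show that this is false.

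\begin{theorem}\label{main}
There is a countable torsion-free group $G$ that has no faithful irreducible representation over any field.

More precisely, $G$ is orderable and elementary amenable, and has a chain of non-trivial normal subgroups $N_{>0}\supset N_{>1}\supset\cdots$ with trivial intersection, such that every irreducible representation of $G$, over any field, is trivial on some $N_{>n}$.
\end{theorem}

The failure cannot be detected from the socle, the finite conjugacy classes, the finite subsets or the Jacobson radical.

\begin{theorem}\label{second}
The group $G$ of Theorem \ref{main} has the following properties.

(1) $\Soc(G)=1$, and every non-trivial conjugacy class of $G$ is infinite.

(2) Every finite subset of $G$ is mapped injectively by some irreducible complex representation.

(3) For every field $K$, the group algebra $KG$ is a semiprimitive Ore domain that is not primitive.
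\end{theorem}

By (1), $G$ satisfies all hypotheses of \cite[Theorem 1.1]{Sz} except that its socle is not essential. That hypothesis therefore cannot be dropped over any field. By \cite[Corollary 3]{BH}, $G$ does have a faithful irreducible unitary representation, so the unitary and the algebraic forms of Burnside's problem have different answers for countable groups. In the unitary setting, property (2) suffices for a countable group to have a faithful irreducible representation, by a theorem of Caprace and de la Harpe \cite{CH}. Its algebraic analogue fails as well.

The group is an infinite iterated semidirect product of locally nilpotent layers $N_1,N_2,\dots$, built in \S\ref{sec:layers} and \S\ref{sec:group}. A vector of a faithful irreducible module would have to satisfy relations in arbitrarily high layers. The layers are designed so that two such relations imply infinitely many others, involving commutators of distant generators (\S\ref{sec:rel}). These commutators act on the later layers by dilations, and this eventually rules out the further relations that are needed (\S\ref{sec:dil}). The theorems are proved in \S\ref{sec:proof}.

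\section{A review of earlier work}

The history of the finite case is told in \cite[\S 2]{Sz}. Building on \cite{Sz}, Szechtman and Tushev \cite{ST} solved Burnside's problem for groups whose socle is essential and has no element of order equal to the characteristic of the field. Tushev \cite{T} treated solvable groups of finite rank, where a condition on the socle suffices if the field is not locally finite. Some restriction on the field is needed, since $\Z$ has no faithful irreducible representation over a finite field. Obstructions of this kind disappear when the field is enlarged.

A closely related question, going back to Kaplansky \cite[Problem 17]{K}, is when $KG$ is primitive. Over fields that are not locally finite, the absence of non-trivial finite conjugacy classes is sufficient for polycyclic-by-finite groups, by work of Domanov \cite{D2}, Farkas and Passman \cite{FP}, and Roseblade \cite{R}. Primitivity over every field is known for most free products \cite{Fo}, for countable acylindrically hyperbolic groups without non-trivial finite normal subgroups \cite{AD}, and, recently, for countable linear groups with trivial amenable radical \cite{Fl}.

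The closest negative result we know is Domanov's prime regular group algebra that is not primitive \cite{D1}. That phenomenon requires an uncountable group, because prime regular algebras of countable dimension are primitive \cite{AB}. We know of no earlier example of a countable group without non-trivial finite conjugacy classes whose complex group algebra is not primitive.

We borrow several ideas. The scarcity of ideals of an abelian group algebra that are stable under dilations is the theme of the work of Brookes and Evans \cite{BE}. The recurrent vectors of \S\ref{sec:dil} are modelled on the tame modules of Bieri and Strebel \cite{BS}. Lemma \ref{monic} iterates the localization at monic polynomials used in \cite{RSS}, and Lemmas \ref{cocycle} and \ref{push} use variants of the Magnus embedding and of Fox derivatives.

\section{Torsion vectors}\label{sec:tor}

Modules are left modules, $K$ is a field, and an order on a group is a total order invariant on both sides. We write $\omega(P)$ for the augmentation ideal of a group ring of~$P$.

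Apart from some free products used for bookkeeping, all groups whose group algebras we use are orderable and elementary amenable. These algebras are therefore domains, and they satisfy both Ore conditions by Tamari's argument (see \cite[Appendix]{Ba}).

Let $V$ be a $K\Gamma$-module and $M\leq\Gamma$. A vector is \emph{$M$-torsion} if it is killed by a non-zero element of $KM$. By the Ore condition, these vectors form a subspace. If $M\unlhd\Gamma$ they form a submodule, and the quotient is $M$-torsion-free.

Given a homomorphism from $\Gamma$ to an ordered group $Q$, we write $\gamma\in K\Gamma$ as $\sum_{h\in Q}\gamma_h$, with $\gamma_h$ supported on the fibre of $h$. If $\gamma\neq0$, its \emph{top part} is the non-zero $\gamma_h$ with $h$ largest.

\begin{lemma}\label{monic}
Let $\Gamma=M\rtimes\Delta$, with $\Delta$ finitely generated nilpotent, and let $Q=\Delta/R$ be a torsion-free quotient of $\Delta$. Then $Q$ has an order with the following property. Call a non-zero element of $K\Gamma$ monic if its top part is supported on one coset of $M$. Given monic $\alpha_1,\dots,\alpha_r$ and arbitrary $\beta_1,\dots,\beta_r$ in $K\Gamma$, there is a monic $\gamma$ such that $\gamma\beta_i\in K\Gamma\alpha_i$ for all $i$.
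\end{lemma}

\begin{proof}
Let $R=\Delta_0<\Delta_1<\dots<\Delta_h=\Delta$ be the preimage of a central series of $Q$ with infinite cyclic factors. Order $Q$ lexicographically, the top factor being the most significant. Inverting the non-zero elements of $KM$ turns $K[M\Delta_i]$ into a crossed product $A_i$ of $\Delta_i$ over a division ring, so $A_i$ is a left Noetherian domain. Let $\Sigma_i$ consist of the elements of $A_i$ whose top part is a non-zero multiple of a single element of $\Delta_i$. This set is closed under products and under conjugation by $\Delta$.

We show by induction that $\Sigma_i$ is a left Ore set. The elements of $\Sigma_0$ are units. Let $t$ generate $\Delta_i$ modulo $\Delta_{i-1}$, with positive image in $Q$, and put $A'=\Sigma_{i-1}^{-1}A_{i-1}$. Let $\alpha\in\Sigma_i$ and $\beta\in A_i$. After left multiplication by powers of $t$ we may assume that both lie in the skew polynomial ring $A'[t]$. The leading coefficient of $\alpha$ is a unit of $A'$, so $A'[t]/A'[t]\alpha$ is a Noetherian $A'$-module. Hence $\gamma\beta\in A'[t]\alpha$ for some $\gamma\in A'[t]$ with leading coefficient $1$. Clearing denominators completes the induction.

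Now apply the Ore condition for $\Sigma_h$ to the pairs $(\alpha_i,\beta_i)$ in turn, and clear the denominators from $KM$.
\end{proof}

We will use the following known results. Part (a) is due to Hall \cite{H}. Part (b) is the Artin--Rees property of polycentral ideals \cite[\S 4.2]{MR}. Part (c) is \cite[Theorem D]{R}.

\begin{theorem}\label{known}
Let $\Lambda$ be a finitely generated commutative ring and let $P$ be a finitely generated nilpotent group.

(a) Every irreducible $\Lambda P$-module is finite.

(b) Let $\m$ be $\omega(P)$ or $\omega(P)+p\Lambda P$, where $p\in\Z$. If $U'\subseteq U$ are finitely generated $\Lambda P$-modules, then $U'\cap\m^rU\subseteq\m U'$ for some $r$.

(c) Let a group $\Gamma$ act on a free abelian group $A$ of finite rank, and let $A'$ be the subgroup of elements with finite orbit. If $\p$ is a $\Gamma$-invariant prime ideal of $KA$ containing no element $1-a$ with $1\neq a\in A$, then $\p=(\p\cap KA')KA$.
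\end{theorem}

\section{Layers and their covers}\label{sec:layers}

Let $\A$ be the field of real algebraic numbers. Let $X$ be a countable ordered group, whose elements we call \emph{sites}. Let $\f$ be the free Lie algebra over $\A$ on a space $\bigoplus_{x\in X}\ell_x$, where each $\ell_x$ is a line. Suppose that a group $H$, with an epimorphism $h\mapsto\bar h$ onto $X$, acts linearly on this space, in such a way that $h\ell_x=\ell_{\bar hx}$ and the kernel of the epimorphism acts on each line by positive scalars.

We grade $\f$ by multidegree, with one coordinate for each site. The support of a homogeneous element is the set of sites it involves. For a finite non-empty $W\subseteq X$ and $d\geq1$, let $J(W,d)$ be the ideal spanned by the homogeneous elements that have degree greater than $d$, or whose support lies in no translate $xW$. An ideal $I$ is \emph{admissible} if it is homogeneous and $H$-invariant, and $J(W,d)\subseteq I\subseteq[\f,\f]$ for some $W$ and $d$.

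For such $I$, the nilpotent group $N(I)=\exp(\f/I)$ is a quotient of the free product $\tilde N$ of the additive groups $\ell_x$. In any quotient $N$ of $\tilde N$, let $N[Y]$ be the subgroup generated by the $\ell_y$ with $y\in Y$. Its elements are said to be \emph{supported on $Y$}. Rescaling the lines independently defines automorphisms of $N(I)$. Moreover, if $J(W,d)\subseteq I$, then
\begin{equation}\label{far}
N(I)[Y]\text{ and }N(I)[Y']\text{ commute whenever }Y^{-1}Y'\cap W^{-1}W=\emptyset.
\end{equation}

\begin{lemma}\label{order}
The group $N(I)$ has an $H$-invariant order.
\end{lemma}

\begin{proof}
Compare two multidegrees first by total degree, and then by their values at the least site where they differ. This order is $X$-invariant. As $X$ is torsion-free, it acts freely on the non-zero multidegrees. Make one homogeneous component of $\f/I$ in each orbit into an ordered $\A$-space, and transport this order by $H$. The result is well defined, since the kernel of $H\to X$ acts on each component by positive scalars. Declare $\exp a$ positive when the lowest non-zero component of $a$ is positive. By the Campbell--Hausdorff formula, the positive elements are closed under products and conjugation.
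\end{proof}

Fix an admissible $I$ and any finite non-empty $W\subseteq X$. A \emph{$W$-cover} of $I$ is an admissible ideal $I'\subseteq I$ that contains $[I,I]$ and every homogeneous element of $I$ supported in a translate of $W$. In this case $N(I')\to N(I)$ has abelian kernel $I/I'$ and is injective on $N(I')[W]$. The intersection of two $W$-covers is a $W$-cover.

Let $\hat N$ be the image of $\tilde N$ in the product of the groups $N(I')$, as $I'$ runs through all $W$-covers. It is an extension of an abelian group by $N(I)$, and has an $H$-invariant order.

\begin{lemma}\label{cocycle}
Let $Y_1,Y_2\subseteq X$ be finite sets such that no translate of $W$ meets both. Let $g\mapsto\bar g$ be the map from $\hat N[Y_1\cup Y_2]$ onto $Q=N(I)[Y_1\cup Y_2]$. Then there is a map $\theta:\hat N[Y_1\cup Y_2]\to\Z Q$ such that
$$
\theta(gg')=\theta(g)+\bar g\theta(g'),\qquad \theta=0\text{ on }\hat N[Y_1],\qquad \theta(g)=\bar g-1\text{ on }\hat N[Y_2].
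$$
\end{lemma}

\begin{proof}
These rules define $\theta$ on the free product $\tilde N[Y_1\cup Y_2]$, and we must show that it factors through $\hat N$. Let $\q$ be the Lie algebra of $Q$, and let $U_d$ be its enveloping algebra modulo the $d$-th power of the augmentation ideal. Define a homomorphism $\f\to U_d\rtimes\q$ by sending $a\in\ell_x$ to $(0,a)$ if $x\in Y_1$, to $(a,a)$ if $x\in Y_2$, and to $0$ otherwise.

This map sends $I$ into the abelian ideal $U_d$, so it kills $[I,I]$. On the subalgebra generated by the lines over $Y_1$, or by those over $Y_2$, it factors through $\f/I$. By hypothesis, it therefore kills the homogeneous elements of $I$ supported in a translate of $W$. It also kills $J(W',d')$ for large $W'$ and $d'$. Thus it kills a $W$-cover. Exponentiating, we see that the image of $\theta(g)$ in $U_d$ depends only on the image of $g$ in $\hat N$. Finally, $\Z Q\to\prod_dU_d$ is injective, because polynomial functions on $Q$ take arbitrary values on a finite set.
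\end{proof}

\section{The group}\label{sec:group}

The construction proceeds in steps $n=1,2,\dots$. Step $n$ produces a group of sites $X_n$, a Lie algebra $\f_n$ as in \S\ref{sec:layers}, and admissible ideals $I_l^n$ of $\f_l$ for all $l\leq n$. We write
$$
N_l^n=N(I_l^n),\qquad G_0^n=1,\qquad G_k^n=N_k^n\rtimes G_{k-1}^n\quad(1\leq k\leq n),
$$
where $G_{k-1}^n$ acts on $\f_k$ through its quotient $G_{k-1}^k$. Thus lower indices refer to layers and upper indices to steps. By Lemma \ref{order} and induction, the solvable groups $G_k^n$ are orderable. Step $n$ has two parts.

\medskip

(i) For each $l<n$ choose a finite non-empty $W_l^n\subseteq X_l$ and a $W_l^n$-cover $I_l^n$ of $I_l^{n-1}$. Let $C_l^n$ be the kernel of $N_l^n\to N_l^{n-1}$. It acts trivially on $\f_{l'}$ for $l<l'<n$. So, if we put
$$
X_n=G_{n-1}^{n-1},
$$
the kernel of $G_{n-1}^n\to X_n$ is the abelian group $C^n=\prod_{l<n}C_l^n$. This is a $\Q$-vector space. We give it an $X_n$-invariant order, by restricting an order of $G_{n-1}^n$. Put $C_{j,k}^n=\prod_{j<l\leq k}C_l^n$.

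\medskip

(ii) Choose a homomorphism $\chi_n:C^n\to\A_{>0}$. The representation of $G_{n-1}^n$ induced from $\chi_n$ is a sum of lines $\bigoplus_{x\in X_n}\ell_x$, where $c\in C^n$ acts on $\ell_x$ by $\chi_n(x^{-1}\cdot c)$. Let $\f_n$ be the free Lie algebra on this space, and let $I_n^n=[\f_n,\f_n]$.

\medskip

The choices are specified below. For fixed $l$, the sets $W_l^n$ will increase and exhaust $X_l$. Hence $\f_l/\bigcap_nI_l^n$ is locally nilpotent, and we may define
$$
N_l=\exp\Big(\f_l\big/\bigcap_nI_l^n\Big),\qquad G_0=1,\qquad G_k=N_k\rtimes G_{k-1},\qquad G=\bigcup_kG_k.
$$
By the definition of a cover,
\begin{equation}\label{stable}
N_l\to N_l^n\text{ is injective on }N_l[W_l^{n+1}].
\end{equation}

Put $N_{j,k}=N_k\cdots N_{j+1}$ and $N_{>j}=\bigcup_kN_{j,k}$, so that $G=N_{>j}\rtimes G_j$. Let $S_n$ be the kernel of $G_{n-1}\to X_n$. It maps onto $C^n$, and acts on $N_n$ by rescaling the lines. We will repeatedly use that
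\begin{equation}\label{central}
S_n=\prod_{l<n}(S_n\cap N_l),\quad\text{and }S_n\cap N_l\text{ centralizes }N_{l'}\text{ for }l<l'<n.
\end{equation}
For $j<k$, let
$$
D_{j,k}=N_k\rtimes(S_k\cap N_{>j}).
$$
This is the kernel of $N_{j,k}\to X_k$, and is normal in $G_k$.

We first choose $\chi_n$. For $m\geq1$, let $F_m$ be the set of non-zero vectors in $m\Z^d$ whose coordinates have absolute value at most $m^{d+1}$.

\begin{lemma}\label{chi}
The homomorphism $\chi_n$ can be chosen with the following property. Let $j<n$, and let $\zeta:\Z^d\to G_j^{n-1}\leq X_n$ be a homomorphism whose composite with $G_j^{n-1}\to X_{j+1}$ is injective. Let $Y\subseteq X_n$ be finite, let $E\subseteq C_{j,n-1}^n$ be a finite set of positive elements, and let $\lambda\in\A_{>0}$. Then, for infinitely many $m$, $\chi_n$ maps the set
$$
E_m=\{y^{-1}\zeta(f)\cdot e\ :\ y\in Y,\ f\in F_m,\ e\in E\}
$$
into $\{\lambda,\lambda^2,\dots\}$.
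\end{lemma}

\begin{proof}
Let $j<l<n$. When $m$ is large, the $l$-th component of $\zeta(f)\cdot e$ is supported away from any given finite subset of $X_l$, for all $f\in F_m$. This remains true after applying $y^{-1}$. Indeed, the components of $y^{-1}$ below layer $l$ translate the support by a fixed element, its component in layer $l$ then acts trivially by \eqref{far}, and its higher components act trivially. Consequently, the $\Q$-span of $E_m$ meets any given finite dimensional $\Q$-subspace of $C^n$ trivially when $m$ is large.

There are countably many tuples $(j,\zeta,Y,E,\lambda)$. List them so that each occurs infinitely often, and treat them in turn. At any time $\chi_n$ has been defined on a finite dimensional subspace, and we take a new $m$ such that the span of $E_m$ meets it trivially. Since $E_m$ consists of positive elements, $0$ is not in its rational convex hull. So there is a linear form $\phi$ from its span to $\Q$ taking positive integer values on $E_m$. Put $\chi_n=\lambda^\phi$ on this span. In the end, extend $\chi_n$ to all of $C^n$.
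\end{proof}

It remains to choose the covers. Let $\tilde G_k$ be the iterated semidirect product of the free products $\tilde N_l$, $l\leq k$. This countable group is known after step $k$, and maps onto $G_k$ and all $G_k^n$. A \emph{datum} consists of a finitely generated field $K$, integers $0\leq j<k$, and a finite set $\mathcal L\subseteq K\tilde G_k$. Taking one field from each isomorphism class, we enumerate the data for each $k$. At step $n$, the first $n$ data for each $k<n$ are \emph{active}.

\medskip

\noindent\emph{Rule 1.} At step $n$, let $\hat N_l$ be the group attached in \S\ref{sec:layers} to $I_l^{n-1}$ and $W_l^n$. Let $\hat C_l$ be the kernel of $\hat N_l\to N_l^{n-1}$, and let $\hat G_k$, for $k<n$, be the iterated semidirect product of $\hat N_1,\dots,\hat N_k$. For each active datum such that $K\hat G_k\mathcal L$ contains a non-zero element supported on $\hat C_{j+1}\cdots\hat C_k$, select one such element. Choose the covers $I_l^n$ so small that the selected elements remain non-zero in $KG_k^n$.

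\medskip

\noindent\emph{Rule 2.} For each active datum, consider the elements of $KG_k^n\mathcal L$ of the following three kinds:
\begin{itemize}
\item non-zero elements of $KC_{j,k}^n$;
\item products of factors $1-c$, with $c\in C_{j,k}^n$ positive;
\item the element $1$.
\end{itemize}
For each kind that occurs, select one element and one expression for it as a left combination of $\mathcal L$. Lift all group elements involved to $\tilde G_k$, those of $C_{j,k}^n$ being lifted to $\tilde N_k\cdots\tilde N_{j+1}$. The selected expressions, and the fact that the elements of $C^n_{j,k}$ involved commute, follow from finitely many equations $g=g'$ valid in $G_k^n$, with $g,g'\in\tilde G_k$. Take $W_l^{n+1}$ so large that it supports the $l$-th components of all these $g,g'$. We also require it to contain $W_l^n$, if this is defined, and the first $n$ elements of a fixed enumeration of $X_l$.

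\medskip

This completes the construction. By \eqref{stable}, the equations of Rule 2 hold in $G_k$. To record the outcome we need two definitions. Let $j<k<n$.

An \emph{$n$-relation of type $(j,k)$} is a non-zero element of $KG$ whose support consists of commuting elements of $S_n\cap N_{j,k}$ with distinct images in $C^n$.

An \emph{$n$-product of type $(j,k)$} is an element $(1-c_1)\cdots(1-c_r)$, where the $c_i$ are commuting elements of $S_n\cap N_{j,k}$ with positive images in $C^n$.

Since each datum is active from some step on, the two rules give the following.

\begin{lemma}\label{lift}
Fix a datum. For all sufficiently large $n$:

(a) if, at step $n$, $K\hat G_k\mathcal L$ contains a non-zero element supported on $\hat C_{j+1}\cdots\hat C_k$, then $KG_k\mathcal L$ contains an $n$-relation of type $(j,k)$;

(b) if $KG_k^n\mathcal L$ contains a product of factors $1-c$ with $1\neq c\in C_{j,k}^n$, then $KG_k\mathcal L$ contains an $n$-product of type $(j,k)$;

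(c) if $1\in KG_k^n\mathcal L$, then $1\in KG_k\mathcal L$.
\end{lemma}

In (b) we have used that $1-c$ and $1-c^{-1}$ differ by a unit.

\section{Producing relations}\label{sec:rel}

\begin{lemma}\label{push}
Consider step $n$, and let $j<l\leq k<n$. Let $B\leq\hat N_k\cdots\hat N_{j+1}$ be a subgroup normalized by $\hat G_j$, on which the projection $\pi$ to $\hat N_l$ is a homomorphism. Let $v$ be a vector of a $K\hat G_k$-module, killed by a non-zero $\alpha\in K\hat G_j$ whose support maps injectively to $X_{j+1}$. If $v$ is $B$-torsion, then it is $(B\cap\pi^{-1}(\hat C_l))$-torsion.
\end{lemma}

\begin{proof}
Let $0\neq\rho_1\in KB$ kill $v$, and let $Y_1\subseteq X_l$ be a finite set supporting $\pi(\supp\,\rho_1)$. For $f\in\hat G_j$ let $\bar f$ be its image in $X_l$. Dividing $\alpha$ by the term with least image in $X_l$, we write $v$ as a linear combination of vectors $gv$ with $\bar g>1$. Thus each $fv$ is a combination of vectors $fgv$ with $\bar f\bar g>\bar f$.

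Start from $v$, and keep making this substitution in those terms for which $\bar f$ lies in the finite set $Y_1W^{-1}WY_1^{-1}$, where $W=W_l^n$. The process stops, leaving $v\in\sum_{f\in F}Kfv$, where no translate of $W$ meets both $Y_1$ and $Y_2=\bar FY_1$. Since $f\rho_1f^{-1}$ kills $fv$, there is a non-zero $\rho_2\in KB$ that kills $v$ and satisfies $\pi(\supp\,\rho_2)\subseteq\hat N_l[Y_2]$.

Let $\Gamma=B\cap\pi^{-1}(\hat N_l[Y_1\cup Y_2])$, and let $\Gamma_0$ be the kernel of its map to the ordered group $Q=N_l^{n-1}[Y_1\cup Y_2]$. It suffices to show that $v$ is $\Gamma_0$-torsion. Factoring out the $K\Gamma$-submodule of $\Gamma_0$-torsion vectors, we may assume that there are none but $0$, and must show that $v=0$.

Take $\theta$ from Lemma \ref{cocycle}. For $y\in Q$, let $\partial_y$ be the linear operator on $K\Gamma$ that multiplies $g$ by the coefficient of $y$ in $\theta(\pi(g))$. Then
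$$
\partial_y(\gamma\rho)=\partial_y(\gamma)\rho+\sum_{h\in Q}\gamma_h\,\partial_{h^{-1}y}(\rho),\qquad\gamma,\rho\in K\Gamma.
$$
Moreover, $\partial_y(\rho_1)=0$ and $\partial_y(\rho_2)v=(\rho_2)_yv$ for all $y$. Call the last vector $\xi_y$. By the Ore condition, $\gamma\rho_2=\gamma'\rho_1$ for some $\gamma,\gamma'\in K\Gamma$ with $\gamma\neq0$. Applying $\partial_y$ and evaluating at $v$ gives
$$
\sum_h\gamma_h\xi_{h^{-1}y}=0,\qquad y\in Q.
$$
Suppose that $\xi_x\neq0$, with $x$ as large as possible, and let $\gamma_h$ be the top part of $\gamma$. For $y=hx$ the equation reads $\gamma_h\xi_x=0$. This is impossible, as $\gamma_h$ is supported on one coset of $\Gamma_0$. So $(\rho_2)_yv=0$ for every $y$. Since some $(\rho_2)_y$ is non-zero, we get $v=0$ for the same reason.
\end{proof}

\begin{prop}\label{propagate}
Let $j<k$, let $0\neq\rho\in KD_{j,k}$, and let $\alpha\in KG_j$ be a non-zero element whose support maps injectively to $X_{j+1}$. Then $KG_k\alpha+KG_k\rho$ contains an $n$-relation of type $(j,k)$ for all sufficiently large $n$.
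\end{prop}

\begin{proof}
We may assume that $K$ is finitely generated. Lift $\alpha$ and $\rho$, term by term, to $K\tilde G_j$ and $K[\tilde N_k\cdots\tilde N_{j+1}]$, obtaining a datum. Let $n>k$ be so large that $\rho$ is non-zero in $KG_k^{n-1}$, and let $v$ be the image of $1$ in $K\hat G_k/K\hat G_k\mathcal L$.

Then $v$ is torsion for the kernel of $\hat N_k\cdots\hat N_{j+1}\to X_k$. As in \eqref{central}, this kernel is the semidirect product of $\hat N_k$ by a direct product of subgroups of the $\hat N_l$, $j<l<k$. So Lemma \ref{push} applies successively to $l=j+1,\dots,k-1$, and shows that $v$ is torsion for $\hat N_k\hat C_{k-1}\cdots\hat C_{j+1}$. This product is direct because $n>k$, so the lemma now applies to $l=k$ as well. The result follows from Lemma \ref{lift}(a).
\end{proof}

We next show that a faithful irreducible module would provide the elements $\alpha$ and $\rho$.

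\begin{lemma}\label{extended}
Let $H\leq G_{n-1}$, $\Gamma=N_n\rtimes H$ and $N_n\leq M\unlhd\Gamma$. Let $V$ be an $M$-torsion-free $K\Gamma$-module, and let $v\in V$ be killed by a non-zero $\alpha\in KH$. Assume the following.

$(*)$ For each $\beta\in K\Gamma$ there are a subgroup $\Gamma'\leq\Gamma$, an order on its image $Q$ in $X_n$, and a non-zero $\gamma\in K\Gamma'$, such that $\gamma\beta\in K\Gamma\alpha$ and the top part of $\gamma$ is supported on one coset of $M$.

Then $\Ann_{K\Gamma}(v)=KN_n\cdot\Ann_{KH}(v)$. Condition $(*)$ holds whenever $M$ is the kernel of $\Gamma\to X_n$.
\end{lemma}

\begin{proof}
The last assertion is the Ore condition. For $x\in X_n$, let $\tau_x$ be the automorphism of $N_n$ that doubles $\ell_x$ and fixes the other lines. Extend it linearly to $K\Gamma$ by $\tau_x(bh)=\tau_x(b)h$, for $b\in N_n$ and $h\in H$. Then $\tau_x(\alpha)=\alpha$, and $\tau_y(g\beta)=\tau_y(g)\tau_{\bar g^{-1}y}(\beta)$ for $g\in\Gamma$ with image $\bar g\in X_n$.

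Let $\beta v=0$ and put $\xi_x=\tau_x(\beta)v$. Only finitely many $\xi_x$ are non-zero. Write $\gamma\beta=\gamma'\alpha$, with $\gamma$ as in $(*)$. Applying $\tau_y$ and evaluating at $v$ gives
$$
\sum_{h\in Q}\tau_y(\gamma_h)\xi_{h^{-1}y}=0,\qquad y\in X_n.
$$
Suppose that $\xi_x\neq0$. Let $q\in Q$ be largest with $\xi_{qx}\neq0$, and let $\gamma_h$ be the top part of $\gamma$. For $y=hqx$ we obtain $\tau_y(\gamma_h)\xi_{qx}=0$, contradicting that $V$ is $M$-torsion-free. Thus $\Ann(v)$ is stable under every $\tau_x$. It is therefore stable under the map $\delta$ that doubles all lines.

Write $\beta=\sum_bb\beta_b$, with $b\in N_n$ and $\beta_b\in KH$. Then $\sum_b\delta^i(b)\beta_bv=0$ for all $i\geq0$. Suppose that the vectors $\beta_bv$ are not all zero. The module $V$ embeds in a vector space over the division ring of fractions of $KN_n$. Applying a suitable linear form and clearing denominators on the right, we find $u_b\in KN_n$, not all zero, such that $\sum_b\delta^i(b)u_b=0$ for all $i$. But for $b\neq b'$ the elements $\delta^i(b^{-1}b')$, $i\geq0$, are distinct. So the supports of the $\delta^i(b)u_b$ are disjoint for large $i$, a contradiction.
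\end{proof}

\begin{prop}\label{relations}
Let $V$ be an irreducible $KG$-module on which no $N_{>n}$ acts trivially. Then there is a non-zero $v\in V$ with the following properties.

(a) For every sufficiently large $j$ there is $k>j$ such that $v$ is $D_{j,k}$-torsion.

(b) The vector $v$ is $Z$-torsion for a finitely generated abelian subgroup $Z$ that maps injectively to $X_{j+1}$ for all sufficiently large $j$.
\end{prop}

\begin{proof}
Every vector is $G$-torsion, as $KG$ is not irreducible. Moreover, for $v\neq0$ there is no $n_0$ such that
\begin{equation}\label{ext}
\Ann_{KG_n}(v)=KN_n\cdot\Ann_{KG_{n-1}}(v)\quad\text{for all }n>n_0.
\end{equation}
Otherwise the image of $\Ann(v)$ in $KG_{n_0}$ would be proper, and $V$ would have a non-zero quotient on which $N_{>n_0}$ acts trivially.

\emph{Step 1: the choice of $v$.} If $V$ were $D_{0,n}$-torsion-free for all $n$, then Lemma \ref{extended} would give \eqref{ext}. So some $v\neq0$ is killed by a non-zero $\alpha\in KH_0$, where $H_0$ is a finitely generated subgroup of some $D_{0,n}$. By \eqref{central}, and because $S_n$ only rescales the lines of $N_n$, such a subgroup lies in $N_n[Y_n]\cdots N_1[Y_1]$ for some finite sets $Y_l$. By \eqref{stable}, it maps injectively to $X_{j+1}$ for all large $j$.

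\emph{Step 2: $v$ is $N_{>j}$-torsion for every $j$.} Suppose not, and let $j\geq1$ be the least exception. By irreducibility $V$ is $N_{>j}$-torsion-free, while $v$ is killed by a non-zero $\alpha'\in KN_{>j-1}$. Let $n>j$ be so large that $\alpha'\in KG_{n-1}$ and distinct $N_j$-components of its support stay distinct in $N_j^{n-1}$. We verify $(*)$ for $\alpha'$, with $H=G_{n-1}$ and $M=N_{j,n}$. This gives \eqref{ext}, a contradiction.

Write $\beta=\sum_g\beta_gg$, with $g\in G_{j-1}$ and $\beta_g\in KN_{j-1,n}$. Choose a finitely generated $\Delta\leq N_j$ such that $\Gamma'=M\Delta$ supports $\beta_g$ and $g\alpha'g^{-1}$ for all $g$ that occur. Apply Lemma \ref{monic} with $R=\Delta\cap S_n$. The elements $g\alpha'g^{-1}$ are monic by the choice of $n$. So there is a monic $\gamma$ with $\gamma\beta_g\in K\Gamma'g\alpha'g^{-1}$ for all $g$, whence $\gamma\beta\in KG_n\alpha'$. The image of $\Gamma'$ in $X_n$ is an extension of the image of $M$ by $\Delta/R$. Ordering it lexicographically, with $\Delta/R$ most significant, yields $(*)$.

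\emph{Step 3: proof of (a).} Let $j$ be so large that $H_0\leq G_j$ maps injectively to $X_{j+1}$. By Step 2, it suffices to prove the following by induction on $k>j$: in any $KG_k$-module, an $N_{j,k}$-torsion vector $w$ with $\alpha w=0$ is $D_{j,k}$-torsion.

For $k=j+1$ the two groups coincide. For $k>j+1$, factor out the $D_{j,k}$-torsion submodule. We must show that $w=0$. With $H=N_{j,k-1}H_0$, the kernel of $N_kH\to X_k$ is $D_{j,k}$. So Lemma \ref{extended} applies, and taking a non-zero coefficient $\beta_b$ of an element of $KN_{j,k}$ that kills $w$, we see that $w$ is $N_{j,k-1}$-torsion. By induction it is $D_{j,k-1}$-torsion. By Proposition \ref{propagate}, it is killed by an $n$-relation of type $(j,k-1)$ with $n\geq k$. Such a relation lies in $KD_{j,k}$, so $w=0$.

\emph{Step 4: proof of (b).} By (a) and Proposition \ref{propagate}, $v$ is killed by an $n$-relation for some $n$. Its support generates an abelian subgroup $Z$ of $D_{0,n}$, which maps injectively to $X_{j+1}$ for large $j$ as in Step 1.
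\end{proof}

\section{Dilations}\label{sec:dil}

Throughout this section $Z\cong\Z^d$ is a subgroup of $G$ and $0\neq\alpha\in KZ$. We call $j$ \emph{large} if $Z\leq G_j$ and $Z$ maps injectively to $X_{j+1}$. Any integer greater than a large one is large.

Given a finite $Y\subseteq X_n$ and $\lambda\in\A_{>0}$, a \emph{$(\lambda,Y)$-dilation} is an element of $S_n$ that acts on each line $\ell_y$, $y\in Y$, by one of the scalars $\lambda,\lambda^2,\dots$. The scalar may depend on $y$. These elements are closed under multiplication.

\begin{lemma}\label{spread}
Let $j$ be large and $j<n\leq s$. Let $E\subseteq S_n\cap N_{>j}$ be a finite set of elements with positive images in $C^n$, and let $E'\subseteq S_n$ be finite. Given $Y$ and $\lambda$, there is a finite $F\subseteq Z$ such that:

(a) $1\in KF+KZ\alpha$, where $KF$ is the span of $F$;

(b) $fef^{-1}$ is a $(\lambda,Y)$-dilation for all $f\in F$ and $e\in E$;

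(c) in $G_{n-1}^s$, the sets $fEf^{-1}$, for distinct $f\in F$, commute elementwise with one another, and each commutes elementwise with $E'$.
\end{lemma}

\begin{proof}
We take $F=F_m$. By Lemma \ref{chi}, (b) holds for infinitely many $m$. For $j<l<n$, the image of $m\Z^d\setminus\{0\}$ in $X_l$ avoids any given finite set when $m$ is sufficiently large. Hence (c) holds for all such $m$, by \eqref{far} and \eqref{central}.

For (a), regard $KZ$ as a free module of rank $m^d$ over $K[m\Z^d]$. The determinant of multiplication by $\alpha$ is a non-zero element of $K[m\Z^d]\cap KZ\alpha$. Each element of its support is a sum, in $\Z^d$, of $m^d$ elements of $\supp\,\alpha$. So for $m$ sufficiently large all non-zero differences of these elements lie in $F_m$. Dividing the determinant by one of its terms gives (a).
\end{proof}

We use this lemma as follows. Let $v$ be a vector of a $KG_n^s$-module, killed by $\alpha$ and by a polynomial $q$ in the elements of $E$. By (a), $v$ is a combination of the vectors $fv$, and $fqf^{-1}$ kills $fv$. By (c),
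\begin{equation}\label{product}
\Big(\prod_{f\in F}fqf^{-1}\Big)v=0.
\end{equation}

Call a vector $w$ of a $KG_n^s$-module \emph{$n$-recurrent of type $(j,k)$} if there is a finitely generated subring $\Lambda_0$ of $K$ such that, for all $Y$ and $\lambda$, the vector $w$ is a $\Lambda_0$-linear combination of vectors $ew$, where the $e$ are $(\lambda,Y)$-dilations in $S_n\cap N_{j,k}$.

\begin{cor}\label{recurrent}
Let $j$ be large. A vector of a $KG_n^s$-module that is killed by $\alpha$ and by an $n$-relation of type $(j,k)$ is $n$-recurrent of type $(j,k)$.
\end{cor}

\begin{proof}
Dividing the relation by its least term, we may assume it is $q=1-\sum_{e\in E}\mu_ee$, where the $e$ have positive images in $C^n$. Let $\Lambda_0$ be generated by the $\mu_e$, and expand \eqref{product}.
\end{proof}

\begin{lemma}\label{contract}
Let $w$ be an $n$-recurrent vector of type $(j,k)$ in a $KG_n^s$-module $V$. Let $P\leq N_n^s$ be finitely generated. Let $A\leq G_{n-1}^s$ be a finitely generated abelian group that centralizes $N_n^s$ and the image of $S_n\cap N_{j,k}$. Suppose that $x\in K[P\times A]$ kills $w$, and let $y\in KA$ be obtained from $x$ by sending $P$ to $1$. Then a power of $y$ kills $w$.
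\end{lemma}

\begin{proof}
Enlarge $\Lambda_0$ so that it contains the coefficients of $x$, and put $\Lambda=\Lambda_0A[y^{-1}]$. Both $N_n^s$ and $S_n\cap N_{j,k}$ act $\Lambda$-linearly on $V[y^{-1}]$. We work in this module, where we must show that $w=0$. Here $w$ is killed by $x'=y^{-1}x\in1+\omega(P)$. Enlarging $P$, we may assume it is generated by finitely many elements of the lines over a finite set $Y\subseteq X_n$.

Suppose that $w\neq0$. Then $\Lambda Pw$ has an irreducible quotient $T$, which is finite by Theorem \ref{known}(a). Choose an integer $\lambda\geq2$ such that the subgroup $P^\lambda$ generated by all $\lambda$-th powers acts trivially on $T$. Write $w$ as a $\Lambda_0$-combination of finitely many vectors $ew$, where the $e$ are $(\lambda,Y)$-dilations. We have $ePe^{-1}\leq P^\lambda$, so $ew$ is killed by $ex'e^{-1}\in1+\omega(P^\lambda)$.

Thus $U=\sum_e\Lambda P^\lambda ew$ contains $w$ and satisfies $U=\omega(P^\lambda)U$. By Theorem \ref{known}(b), $w\in\omega(P^\lambda)w$. Hence $w$ maps to $0$ in $T$, which is absurd.
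\end{proof}

For the rest of the section, $K$ is finitely generated, $j_1$ is large, and
$$
j_1<k_1\leq j_2<k_2.
$$
We fix a finitely generated left ideal $L$ of $KG_{k_2}$ that contains:
\begin{itemize}
\item the element $\alpha$;
\item an $n$-relation of type $(j_1,k_1)$ for every $n>j_2$;
\item an $n$-relation of type $(j_2,k_2)$ for all sufficiently large $n$.
\end{itemize}

\begin{prop}\label{binomial}
The left ideal $L$ contains an $n$-product of type $(j_2,k_2)$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Take $n$ so that $L$ contains an $n$-relation of type $(j_2,k_2)$, and let $v$ be the image of $1$ in $KG_{k_2}^n/KG_{k_2}^nL$. For $j_2\leq l\leq k_2$, let $\Sigma_l$ be the multiplicative set generated by the non-zero elements of $KC_{j_2,l}^n$ and the elements $1-c$ with $1\neq c\in C_{j_2,k_2}^n$. Some element of $\Sigma_{k_2}$ kills $v$. By Lemma \ref{lift}(b), it suffices to show that some element of $\Sigma_{j_2}$ does.

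Suppose that the least $l$ for which an element of $\Sigma_l$ kills $v$ exceeds $j_2$. The set $\Sigma_{l-1}$ is commutative and stable under conjugation, so the vectors killed by one of its elements form a submodule. Factor it out. Now $v\neq0$, all elements of $\Sigma_{l-1}$ act injectively, and $v$ is $C_{j_2,l}^n$-torsion.

Hence $\mathfrak a=\Ann_{KA}(v)$ is non-zero for some $A=A'\times A''$, where $A'\leq C_{j_2,l-1}^n$ is finitely generated, and $A''$ is the $\Z[\sqrt2]$-span of finitely many homogeneous elements of $C_l^n$. Let $Y\subseteq X_l$ be a finite set supporting $A''$, and let $\lambda=1+\sqrt2$, a unit of $\Z[\sqrt2]$. By Corollary \ref{recurrent}, $v$ is a combination of finitely many vectors $ev$, where the $e\in S_l\cap N_{j_1,k_1}$ are $(\lambda,Y)$-dilations. These normalize $A''$, and centralize $A'$ by \eqref{central}. Thus
$$
\prod_ee\mathfrak ae^{-1}\subseteq\mathfrak a.
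$$

Consider the finite set of primes $\p\supseteq\mathfrak a$ for which $KA/\p$ has the largest Krull dimension. By the displayed inclusion, for each $\p$ in this set some $e^{-1}\p e$ is again in it. So one of these primes, say $\p$, is invariant under a non-empty product $g$ of the $e$. The element $g$ multiplies each homogeneous component of $A''$ by a positive power of $\lambda$. Hence $A'$ is precisely the set of elements of $A$ with finite $\langle g\rangle$-orbit.

Being minimal over $\mathfrak a$, the prime $\p$ is the annihilator of a non-zero vector of $KAv$, so it misses $\Sigma_{l-1}$. Thus $\p\cap KA'=0$, and $\p$ contains no $1-a$ with $a\neq1$. Theorem \ref{known}(c) gives $\p=0$, contradicting $\mathfrak a\neq0$.
\end{proof}

\begin{prop}\label{kill}
Let $n>k_2$ be such that $L$ contains an $n$-product of type $(j_2,k_2)$. If $\beta\in KG_n$ maps to $1$ in $KG_{n-1}$, then $KG_nL+KG_n\beta=KG_n$.
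\end{prop}

\begin{proof}
Let $s\geq n$, and let $v$ be a vector of a $KG_n^s$-module that is killed by $L$ and $\beta$. By Lemma \ref{lift}(c), it suffices to show that $v=0$. We work in $G_n^s$. The equation $\beta v=0$ reads
\begin{equation}\label{beta}
v=\sum_{i=1}^tu_ig_iv,\qquad u_i\in\omega(P)\subseteq\Lambda P,\quad g_i\in G_{n-1}^s.
\end{equation}
Here $\Lambda$ is a finitely generated subring of $K$, and $P\leq N_n^s$ is generated by finitely many elements of the lines over a finite set $Y\subseteq X_n$. Choose a prime number $p$ that is not invertible in $\Lambda$, and put $\m=\omega(P)+p\Lambda P$. Note that $0\notin1+p\Lambda$.

Put $g_0=1$. For $i=0,\dots,t$ in turn, apply Lemma \ref{spread} and \eqref{product} to the given $n$-product, with $\lambda=p$ and the set of sites $\bar g_i^{-1}Y$, and conjugate the result by $g_i$. Each time, take for $E'$ the conjugates by $g_i^{-1}$ of the elements found before. We obtain commuting elements $c_1,\dots,c_r$, which are images of $(p,Y)$-dilations in $S_n\cap N_{j_2,k_2}$, such that
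$$
(1-c_1)\cdots(1-c_r)g_iv=0,\qquad0\leq i\leq t.
$$
Let $B$ be the monoid they generate. Since $bPb^{-1}\leq P$ for $b\in B$, the sum $R=\bigoplus_{b\in B}\Lambda Pb$ is a ring. The $p$-th power of an element of $1+\m^h$ lies in $1+\m^{h+1}$ for $h\geq1$, so
\begin{equation}\label{adic}
c_i^h\,\omega(P)\,c_i^{-h}\subseteq\m^{h+1},\qquad h\geq0.
\end{equation}

\emph{Step 1: every $w\in\Lambda Bv$ is killed by an element of $R$ with non-zero augmentation.} Let $T_0=\sum_i\Lambda Bg_iv$. Make $\omega(P)\otimes_\Lambda T_0$ into an $R$-module, letting $P$ act on the first factor and putting $b(u\otimes z)=bub^{-1}\otimes bz$. The map $u\otimes z\mapsto uz$ is $R$-linear, and its image contains $v$ by \eqref{beta}. So it suffices to show that every $\xi\in\omega(P)\otimes T_0$ is killed by an element of $R$ with augmentation in $1+p\Lambda$.

Such elements are closed under multiplication, and $\omega(P)$ is free over $\Lambda$. We may therefore replace $T_0$ by a factor $T$ of the filtration $T_i=(1-c_1)\cdots(1-c_i)T_0$, which ends in $0$. Some $c=c_i$ acts trivially on $T$. Choose a finitely generated $\Lambda$-submodule $T'\subseteq T$ with $\xi\in\omega(P)\otimes T'$. Then $U=\Lambda P\otimes T'$ is a Noetherian $\Lambda P$-module, and $c^h\xi\in\m^{h+1}U$ by \eqref{adic}. Theorem \ref{known}(b), applied to $U'=\sum_{a\geq0}\Lambda Pc^a\xi$, gives $c^h\xi=\sum_a\mu_ac^a\xi$ for some $h$ and some $\mu_a\in\m$. The element $c^h-\sum_a\mu_ac^a$ is as required.

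\emph{Step 2: if $w\in\Lambda Bv$ is fixed by some $c=c_i$, then it is killed by an element of $\Lambda B$ with non-zero augmentation.} Write the element given by Step 1 as $y-\sum_b\rho_bb$, with $y\in\Lambda B$ and $\rho_b\in\omega(P)$. Then $y$ has non-zero augmentation, and $yw=\sum_b\rho_bbw$. As $c$ fixes $yw$ and every $bw$, applying $c^h$ gives
$$
yw\in\m^{h+1}\sum_b\Lambda Pbw,\qquad h\geq0,
$$
where the sum is finite and independent of $h$. By Theorem \ref{known}(b), $yw$ is killed by an element of $1+\m$, whose augmentation is non-zero.

By Corollary \ref{recurrent}, $v$ is $n$-recurrent of type $(j_1,k_1)$. So is $yw$, since $B$ commutes with $S_n\cap N_{j_1,k_1}$ by \eqref{central}. Lemma \ref{contract}, with $A=1$, now gives $yw=0$.

\emph{Step 3: $v$ is killed by an element of $\Lambda B$ with non-zero augmentation.} Put $v_i=(1-c_1)\cdots(1-c_i)v$, so that $v_0=v$ and $v_r=0$. If $y\in\Lambda B$ kills $v_i$, then $yv_{i-1}$ is fixed by $c_i$. The assertion follows from Step 2, by descending induction on $i$.

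\emph{Step 4: $v=0$.} By \eqref{central}, $B$ lies in a direct product $A_{k_2}\times\dots\times A_{j_2+1}$, where $A_l$ is a finitely generated abelian subgroup of the image of $S_n\cap N_l$. Let $j_2<l\leq k_2$, and suppose that $v$ is killed by an element of $K[A_l\times\dots\times A_{j_2+1}]$ with non-zero augmentation. By Corollary \ref{recurrent}, $v$ is $l$-recurrent of type $(j_1,k_1)$. By \eqref{central}, the group $A=A_{l-1}\times\dots\times A_{j_2+1}$ centralizes both $N_l^s$ and the image of $S_l\cap N_{j_1,k_1}$. So Lemma \ref{contract}, with $P=A_l$, shows that $v$ is killed by an element of $KA$ with non-zero augmentation.

Starting from Step 3 and letting $l$ decrease, we find that $v$ is killed by a non-zero scalar.
\end{proof}

\section{A group without faithful irreducible representations}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ of \S\ref{sec:group} is countable. It is elementary amenable because its layers are locally nilpotent. By \eqref{stable}, every finite subset of $G$ maps injectively to the orderable group $G_n^n$ for large $n$. So $G$ is orderable, and in particular torsion-free. The normal subgroups $N_{>n}$ are non-trivial and have trivial intersection.

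Suppose that $V$ is an irreducible module, over some field, on which no $N_{>n}$ acts trivially. Take $v$ and $Z$ from Proposition \ref{relations}, and a non-zero $\alpha$, supported on $Z$, that kills $v$. Choose a sufficiently large $j_1$, and a non-zero $\rho_1$, supported on some $D_{j_1,k_1}$, that kills $v$. By Proposition \ref{propagate}, there is $j_2\geq k_1$ such that the left ideal generated by $\alpha$ and $\rho_1$ contains an $n$-relation of type $(j_1,k_1)$ for every $n>j_2$. Next choose a non-zero $\rho_2$, supported on some $D_{j_2,k_2}$, that kills $v$.

All of this takes place over the field generated by the coefficients of $\alpha,\rho_1,\rho_2$. By Proposition \ref{propagate} again, these three elements generate a left ideal $L$ as in \S\ref{sec:dil}. By Proposition \ref{binomial}, there is $n_0\geq k_2$ such that $L$ contains an $n$-product of type $(j_2,k_2)$ for every $n>n_0$.

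Since $V$ is irreducible and $N_{>n_0}$ acts non-trivially, $V=\omega(N_{>n_0})V$. So $v$ is killed by an element $\eta$ of the group algebra that maps to $1$ under $G\to G_{n_0}$. Let $K$ be the field generated by the coefficients of $\alpha,\rho_1,\rho_2,\eta$. For $n\geq n_0$, let $L_n$ be the left ideal of $KG_n$ generated by $\alpha,\rho_1,\rho_2$ and the image of $\eta$.

We have $1\in L_{n_0}$, whereas $L_n$ kills $v$ as soon as $\eta\in KG_n$. Hence there is $n>n_0$ such that $1\in L_{n-1}$ and $1\notin L_n$. As $L_n$ maps onto $L_{n-1}$, it contains an element $\beta$ that maps to $1$ in $KG_{n-1}$. Proposition \ref{kill} gives $1\in L_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(1) Let $1\neq g\in G$. For large $n$ the image of $g$ in $X_n$ is non-trivial, so $g$ moves the lines of $N_n$ and does not centralize $N_n$. In an orderable group, an element with finitely many conjugates is central. Hence the class of $g$ is infinite. If $g$ belonged to a minimal normal subgroup, that subgroup would meet $N_{>n}$ trivially for large $n$. Then $g$ would centralize $N_{>n}$, which is impossible.

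(2) A given finite subset maps injectively to some $\Gamma=G_n^n$, a countable torsion-free solvable group. Let $A$ be a maximal abelian normal subgroup of $\Gamma$. By solvability, $A$ meets every non-trivial normal subgroup of $\Gamma$ non-trivially. Embed $A$ in $\C^*$. By \cite[Lemma 4.4]{Sz}, some irreducible $\C\Gamma$-module contains the resulting one-dimensional $A$-module. Its kernel meets $A$ trivially, so it is faithful for $\Gamma$.

(3) We saw in \S\ref{sec:tor} that $KG$ is an Ore domain. Since $G$ is orderable, every unit of $KG$ has a one-element support. Given $0\neq x\in KG$, choose $g\in G$ with $1\notin\supp(gx)$. Then $1+gx$ is not a unit, so $x$ is not in the Jacobson radical. Finally, $KG$ is not primitive by Theorem \ref{main}.
\end{proof}

\begin{note}
The proof of (2) shows that no solvable group can serve in Theorem \ref{main}, although $G$ is residually solvable. Our group is not finitely generated, and we do not know whether a finitely generated example exists.
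\end{note}

\begin{thebibliography}{RSS}

\bibitem[AD]{AD} C. R. Abbott and F. Dahmani, \emph{Property $P_{naive}$ for acylindrically hyperbolic groups}, Math. Z. 291 (2019), 555--568.

\bibitem[AB]{AB} P. Ara and J. P. Bell, \emph{Primitivity of prime countable-dimensional regular algebras}, Proc. Amer. Math. Soc. 143 (2015), 2759--2766.

\bibitem[Ba]{Ba} L. Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem}, with an appendix by D. Kielak, J. Eur. Math. Soc. 21 (2019), 3191--3197.

\bibitem[BH]{BH} B. Bekka and P. de la Harpe, \emph{Irreducibly represented groups}, Comment. Math. Helv. 83 (2008), 847--868.

\bibitem[BS]{BS} R. Bieri and R. Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) 41 (1980), 439--464.

\bibitem[BE]{BE} C. J. B. Brookes and D. M. Evans, \emph{Augmentation modules for affine groups}, Math. Proc. Cambridge Philos. Soc. 130 (2001), 287--294.

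\bibitem[CH]{CH} P.-E. Caprace and P. de la Harpe, \emph{Groups with irreducibly unfaithful subsets for unitary representations}, arXiv:1807.04992.

\bibitem[D1]{D1} O. I. Domanov, \emph{A prime but not primitive regular ring}, Uspekhi Mat. Nauk 32 (1977), 219--220.

\bibitem[D2]{D2} O. I. Domanov, \emph{Primitive group algebras of polycyclic groups}, Sibirsk. Mat. Zh. 19 (1978), 37--43.

\bibitem[FP]{FP} D. R. Farkas and D. S. Passman, \emph{Primitive Noetherian group rings}, Comm. Algebra 6 (1978), 301--315.

\bibitem[Fl]{Fl} F. I. Flores, \emph{PHP decompositions and primitivity of group rings}, arXiv:2609.14814.

\bibitem[Fo]{Fo} E. Formanek, \emph{Group rings of free products are primitive}, J. Algebra 26 (1973), 508--511.

\bibitem[G]{G} W. Gasch\"utz, \emph{Endliche Gruppen mit treuen absolut-irreduziblen Darstellungen}, Math. Nachr. 12 (1954), 253--255.

\bibitem[H]{H} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959), 595--622.

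\bibitem[K]{K} I. Kaplansky, \emph{``Problems in the theory of rings'' revisited}, Amer. Math. Monthly 77 (1970), 445--454.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[RSS]{RSS} R. Resco, L. W. Small and J. T. Stafford, \emph{Krull and global dimensions of semiprime Noetherian PI-rings}, Trans. Amer. Math. Soc. 274 (1982), 285--295.

\bibitem[R]{R} J. E. Roseblade, \emph{Prime ideals in group rings of polycyclic groups}, Proc. London Math. Soc. (3) 36 (1978), 385--447.

\bibitem[Sz]{Sz} F. Szechtman, \emph{Groups having a faithful irreducible representation}, arXiv:1504.01343.

\bibitem[ST]{ST} F. Szechtman and A. Tushev, \emph{On infinite groups admitting a faithful irreducible representation}, arXiv:1602.06578.

\bibitem[T]{T} A. V. Tushev, \emph{On the irreducible representations of soluble groups of finite rank}, arXiv:1208.2390.

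\end{thebibliography}

\end{document}
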